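# Reasoning with Two Independent Agents Can Be Exponentially Harder Than with One

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normal modal logic is constructed whose satisfiability problem is PSPACE-complete, while that of its fusion with itself, with K, or with S5 is EXPSPACE-complete. The same jump is obtained from EXPTIME, NEXPTIME, EXPSPACE, and their iterated-exponential analogues. This gives a negative answer, with no complexity-theoretic assumption, to the question of whether fusion preserves PSPACE- or EXPTIME-completeness. It also shows that the extra exponential in the known decision procedures for fusions cannot be removed. The second logic can be any logic that does not contain $p\Rightarrow\Box p$, and this condition is exact.

## 1 Introduction

Logics of knowledge and belief for several agents are usually assembled from logics for one. Each agent gets its own modal operator and its own axioms, and no axiom connects different agents. The result of combining $L_1$ and $L_2$ in this way is called their *fusion*, $L_1\otimes L_2$. The same construction is used to combine description logics [BLSW02]. Since the agents do not interact, we expect the fusion to inherit the properties of its components. Indeed, Kripke completeness, the finite model property, and decidability are all inherited [KW91, FS96, Wol98].

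Less is known about complexity. Satisfiability for S5 is NP-complete with one agent and PSPACE-complete with two, while for K, T, and S4 it is PSPACE-complete in both cases [Lad77, HM92]. Spaan (Hemaspaandra) [Spa93, Hem94] analyzed the increases that occur below PSPACE. She also showed that, under additional assumptions on the components, there is no increase from PSPACE upward. For arbitrary components, the known procedures lose an exponential: PSPACE becomes EXPSPACE, and EXPTIME becomes 2EXPTIME [Wol98, BLSW02]. Whether this loss is necessary, and in particular whether PSPACE- or EXPTIME-completeness transfers to fusions, is recorded as an open problem in [GKWZ03, Chapter 4] and [Kur07]. Transfer theorems have recently been shown to fail for one-variable first-order modal logics with equality [KSW26]. For propositional logics, to our knowledge, no increase from PSPACE or above was known.

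We show that the loss is necessary. Our focus on oracle questions comes from Halpern and Shore's study of common knowledge among infinitely many agents [HS99]. They isolate the difficulty of a logic in questions about sets, which a decision procedure hands to an oracle, and they show that formulas can be made to ask such questions. We use none of their theorems, but two features of their analysis have parallels in our construction.

- **Only small sets need individual attention.** For S4, Halpern and Shore need to know only whether a set difference is empty, a singleton, or larger, since two elements leave enough room to build a model. We arrange the same thing for axioms. Our logic has infinitely many stages of axioms, each tied to a Boolean function that we call a *table*. A formula determines a set of tables, and a stage can be evaded unless that set is the singleton consisting of its table. We choose tables that no short formula singles out. With one agent, a formula of length $n$ is then sensitive to only $O(\log n)$ stages.

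- **Small sets found at one stage can be used to pose the questions of the next.** Halpern and Shore do this by nesting formulas [HS99, Definition 3.2 and Proposition 3.3]. The questions that their algorithm generates in this way can have exponentially long descriptions [HS99, Section 4.5]. Their formulas grow with the descriptions, so they obtain no matching lower bound. We nest formulas too, but put a single copy of the earlier formula under a box, where it is used exponentially many times. The second agent lets each use begin at a fresh world. With two agents, a formula of length polynomial in $k$ then reaches stage $k$.

Three ingredients are borrowed. The tables are chosen by a diagonalization in the style of Kannan [Kan82]. Placing information behind a string that is hard to describe is familiar from oracle constructions [Har83]. Forcing a large binary tree with a short modal formula goes back to Ladner [Lad77].

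Section 2 fixes notation. Section 3 states the results, recalls the upper bound, and shows in a simple case how to store a language in a logic. The full construction is in Section 4.

## 2 Syntax and Semantics: A Short Review

**Syntax:** One-agent formulas are built from propositional letters and *false* using $\neg$, $\wedge$, and $\Box$. Two-agent formulas use $\Box_1$ and $\Box_2$, and in them an unsubscripted $\Box$ means $\Box_1$. We write $\Diamond$ for $\neg\Box\neg$, *live* for $\Diamond\mathit{true}$, and *dead* for $\Box\mathit{false}$. The *depth* of a formula is the maximal nesting of its boxes. Formulas are encoded in binary, symbol by symbol, and $|\varphi|$ is the length of the encoding. Thus fewer than $2^\ell$ formulas have length less than $\ell$.

**Semantics:** A *frame* is a nonempty set of worlds with one binary relation for each agent. A *model* also has a truth assignment at each world. The formula $\Box_i\varphi$ is true at $w$ if $\varphi$ is true at all $i$-successors of $w$. A list of letters $\vec r=r_1,\dots,r_\ell$ *spells* $z\in\{0,1\}^\ell$ at $w$ if $r_j$ is true at $w$ exactly when the $j$th bit of $z$ is 1.

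**Axioms:** A *logic* is a set of formulas that contains the tautologies and $\Box_i(p\Rightarrow q)\Rightarrow(\Box_ip\Rightarrow\Box_iq)$, and is closed under substitution, modus ponens, and necessitation (from $\varphi$ infer $\Box_i\varphi$). Except for fusions, all our logics have one agent. The least logic is K. Adding $\Diamond\mathit{true}$ gives KD, the logic of the frames in which every world has a successor. The fusion $L_1\otimes L_2$ is the least two-agent logic that contains $L_1$ written with $\Box_1$ and $L_2$ written with $\Box_2$.

An *$L$-frame* is a frame on which all of $L$ is valid. Let $\mathrm{Sat}(L)=\{\varphi:\neg\varphi\notin L\}$. A logic $L$ is *Kripke complete* if every member of $\mathrm{Sat}(L)$ is satisfiable on an $L$-frame. It has the *finite model property* if the frame can be taken finite. Every consistent logic $L$, complete or not, has a *canonical model*, in which every member of $L$ is true everywhere and every member of $\mathrm{Sat}(L)$ is true somewhere [BRV01].

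For reasoning under a global assumption $\gamma$, let $\mathrm{GSat}(L)$ consist of the pairs $(\gamma,\varphi)$ such that $\neg\varphi$ cannot be derived from $L\cup\{\gamma\}$ by modus ponens and necessitation.

We use the following known facts.

- The logics K, T, S4, S5, and KD45 have the finite model property, and their satisfiability problems are in PSPACE [Lad77, HM92].
- A pair $(\gamma,\varphi)$ is in $\mathrm{GSat}(\mathrm K)$ iff some finite model makes $\gamma$ true everywhere and $\varphi$ true somewhere. This problem is EXPTIME-complete [FL79, Pra79, BRV01].

**Complexity classes:** Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. A *standard class* is one of

$$\mathrm{DSPACE}(\exp_j(n^{O(1)}))\ (j\ge0),\qquad \mathrm{DTIME}(\exp_j(n^{O(1)}))\ (j\ge1),\qquad \mathrm{NTIME}(\exp_j(n^{O(1)}))\ (j\ge1).$$

If $\mathcal C$ is standard, $\mathcal C^+$ is obtained by replacing $j$ with $j+1$. For example, $\mathrm{PSPACE}^+=\mathrm{EXPSPACE}$. Reductions are polynomial-time many-one reductions. By the hierarchy theorems, no $\mathcal C^+$-hard problem is in $\mathcal C$. Each standard class has a complete language. By padding, $\mathcal C^+$ has one whose resource bound is $\exp_{j+1}(O(n))$.

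## 3 The Main Results and a Simplified Construction

We begin with the statements. We then prove the two upper bounds, and introduce our coding in a setting with just one agent.

**Theorem 3.1:** *For every standard class $\mathcal C$ there is a logic $L$, with $\mathrm K\subseteq L\subseteq\mathrm{KD}$, that has the finite model property, is axiomatized over* K *by formulas without letters, and satisfies the following.*

*(a) $\mathrm{Sat}(L)$ is $\mathcal C$-complete.*

*(b) $\mathrm{Sat}(L\otimes L')$ is $\mathcal C^+$-hard for every logic $L'$ that does not contain $p\Rightarrow\Box p$.*

*(c) If, in addition, $L'$ is Kripke complete and $\mathrm{Sat}(L')\in\mathcal C$, then $\mathrm{Sat}(L\otimes L')$ is $\mathcal C^+$-complete. This applies when $L'$ is $L$ itself,* K, T, S4, S5, *or* KD45.

The exponential-time bound for global assumptions (general TBoxes, in description logic) is not inherited either.

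**Theorem 3.2:** *There is a logic $L$ such that $\mathrm{GSat}(L)$ is* EXPTIME-*complete, while $\mathrm{GSat}(L\otimes L)$ and $\mathrm{GSat}(L\otimes\mathrm K)$ are* 2EXPTIME-*hard.*

The restriction on $L'$ in Theorem 3.1(b) cannot be weakened, because of the following elementary fact.

**Proposition 3.3:** *If $L'$ is consistent and contains $p\Rightarrow\Box p$, then $\mathrm{Sat}(L\otimes L')$ reduces to $\mathrm{Sat}(L)$ for every logic $L$.*

**Proof:** From $\psi\Rightarrow\Box\psi$ and $\neg\psi\Rightarrow\Box\neg\psi$ we get that $L'$ contains $\Box\psi\Leftrightarrow(\Box\mathit{false}\vee\psi)$. Let $e$ be *true* if $\Box\mathit{false}\in L'$, *false* if $\neg\Box\mathit{false}\in L'$, and a new letter otherwise. Obtain $\varphi^*$ from $\varphi$ by recursively replacing each $\Box_2\psi$ with $e\vee\psi$. It suffices to show that $\varphi\in L\otimes L'$ iff $\varphi^*\in L$.

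In the fusion, $\varphi$ is equivalent to $\varphi^*$, with $\Box_2\mathit{false}$ substituted for $e$ if $e$ is a letter. This gives the implication from right to left.

For the converse, note that $\theta^*$ is a tautology for each $\theta\in L'$. Otherwise, substituting constants for the letters of $\theta$ according to a falsifying assignment would show either that $L'$ is inconsistent, or that $e$ is a letter and $L'$ contains one of $\Box\mathit{false}$ and $\neg\Box\mathit{false}$. Now a theorem of the fusion can be derived from substitution instances of members of $L$ and $L'$ by modus ponens and necessitation, without using the new letter. The map $*$ takes every line of such a derivation to a member of $L$. ∎

Thus, for a consistent logic $L'$ and a standard class $\mathcal C$, fusion with $L'$ preserves membership in $\mathcal C$ if and only if $L'$ contains $p\Rightarrow\Box p$.

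The next bound is known in substance [KW91, FS96, Wol98, BLSW02]. We include a proof because it shows where long oracle questions come from.

**Proposition 3.4:** *Let $L_1$ and $L_2$ be consistent and Kripke complete. Then $\mathrm{Sat}(L_1\otimes L_2)$ can be decided in time $2^{O(n)}$ with oracles for $\mathrm{Sat}(L_1)$ and $\mathrm{Sat}(L_2)$. If both of these are in a standard class $\mathcal C$, then $\mathrm{Sat}(L_1\otimes L_2)\in\mathcal C^+$.*

**Proof:** Let $\varphi$ have length $n$ and depth $d$, and let $\Sigma_j$ be the set of its subformulas of depth at most $j$. A *$j$-type* is a subset $t$ of $\Sigma_j$. Let $\hat t$ be the conjunction of the members of $t$ and the negations of the members of $\Sigma_j-t$. Let $\psi^{(i)}$ result from $\psi$ by replacing each maximal subformula $\Box_{3-i}\chi$ with a new letter reserved for that subformula. For $j=0,\dots,d$, let $S_j$ consist of the $j$-types $t$ such that, for both $i=1$ and $i=2$, the formula

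$$Q_i(t)\;=\;\hat t^{(i)}\wedge\bigwedge_{h=1}^{j}\Box_i^h\bigvee_{u\in S_{j-h}}\hat u^{(i)}$$

is in $\mathrm{Sat}(L_i)$. We claim that $\varphi\in\mathrm{Sat}(L_1\otimes L_2)$ iff $\varphi\in t$ for some $t\in S_d$.

First, by induction on $j$, the set $S_j$ contains every $j$-type $t$ with $\hat t\in\mathrm{Sat}(L_1\otimes L_2)$. Indeed, the induction hypothesis makes each $\bigvee_{u\in S_{j-h}}\hat u$ a theorem of the fusion. Hence a substitution instance of $Q_i(t)$ is in $\mathrm{Sat}(L_1\otimes L_2)$, and so $Q_i(t)\in\mathrm{Sat}(L_i)$. This proves one direction.

For the other, start with one world labeled $(d,t)$, where $\varphi\in t\in S_d$. In successive rounds, give each world $w$ that does not yet belong to an *$i$-component* such a component, all of whose other worlds are new.

- If $w$ is unlabeled, use any $L_i$-frame, and leave its worlds unlabeled.
- If $w$ is labeled $(j,t')$, use a model on an $L_i$-frame in which $Q_i(t')$ is true at $w$. Label each new world at distance $h\le j$ from $w$ with $(j-h,u)$, where $u\in S_{j-h}$ and $\hat u^{(i)}$ is true at that world.

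In the limit, the $i$th relation is a disjoint union of $L_i$-frames, so we have a frame for the fusion. A world labeled $(j,u)$ satisfies $\hat u^{(i)}$ in its $i$-component. If $j\ge1$, its $i$-successors have labels with first coordinate at least $j-1$.

Make a letter true at a labeled world iff it belongs to the type there. By induction on $\psi$, if $\psi\in\Sigma_j$, then $\psi$ is true at a world labeled $(j,u)$ iff $\psi\in u$. The Boolean cases hold because $\hat u^{(1)}$ is satisfiable. For $\Box_i\chi$, we have $\Box_i\chi\in u$ iff $\chi^{(i)}$ holds in the $i$-component at all $i$-successors, iff $\chi$ belongs to the types of all $i$-successors. So $\varphi$ is true at the first world, and the claim follows.

Computing the sets $S_j$ takes $2^{O(n)}$ questions of length $2^{O(n)}$. This gives the deterministic bounds. For nondeterministic classes, guess the sets $S_j$ and verify only that their members pass the two tests. The model construction uses nothing more. ∎

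The formula $Q_i(t)$ lists a set of types, and this list can be exponentially long. To show that such questions cannot be avoided, we need a way to store hard information in a logic. We store it in the shapes of frames.

**Definition 3.5:** Let $a$ be a hereditarily finite set. By recursion on the rank of $a$, a world $w$ *has shape* $a$ if every successor of $w$ has a shape in $a$, and every element of $a$ is the shape of a successor of $w$. With two agents, shapes refer to the first relation. Let

$$\delta_a=\bigwedge_{b\in a}\Diamond\delta_b\;\wedge\;\Box\bigvee_{b\in a}\delta_b .$$

For a set $F$ of hereditarily finite sets, let $L_F$ be the least logic containing $\neg\delta_a$ for all $a\in F$. The members of $F$ are called *forbidden*.

Induction on rank shows that a world has at most one shape, and that $\delta_a$ is true at $w$ iff $w$ has shape $a$. Thus the $L_F$-frames are those in which no world has a forbidden shape, and the canonical model of $L_F$ is based on such a frame. No path from a world of shape $a$ is longer than the rank of $a$. In particular, no world of a KD-frame has a shape, so $L_F\subseteq\mathrm{KD}$.

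The *membership tree* of $a$ has a root with one child for each $b\in a$, that child being the root of the membership tree of $b$. Its root has shape $a$. We say that $b$ is *inside* $a$ if it is reached from $a$ by one or more membership steps.

We code binary strings as follows, where $\epsilon$ is the empty string:

$$\mathrm{code}(\epsilon)=\{\emptyset\},\qquad \mathrm{code}(0z)=\{\mathrm{code}(z)\},\qquad \mathrm{code}(1z)=\{\mathrm{code}(z),\emptyset\}.$$

This map is injective. The set $\mathrm{code}(z)$ is nonempty, has rank $|z|+1$, and has at most one nonempty element.

For a list of letters $\vec r$, let $\mathit{Keep}_i(\vec r)$ be the conjunction of $(r\Rightarrow\Box_ir)\wedge(\neg r\Rightarrow\Box_i\neg r)$ over all $r$ in the list. We omit the subscript when $i=1$. Reserve a letter $s$, and define

$$\begin{aligned}
\mathit{Code}()&=\mathit{live}\wedge\Box\,\mathit{dead},\\
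\mathit{Code}(r_1,\dots,r_\ell)&=\Diamond\mathit{live}\wedge(r_1\Leftrightarrow\Diamond\mathit{dead})\wedge\mathit{Keep}(r_2,\dots,r_\ell)\wedge\Box(\mathit{live}\Rightarrow\mathit{Code}(r_2,\dots,r_\ell)),\\
\mathit{Triple}(\chi,\vec r)&=\Diamond\mathit{dead}\wedge\Diamond(\mathit{live}\wedge s)\wedge\Diamond(\mathit{live}\wedge\neg s)\wedge\mathit{Keep}(\vec r)\\
&\qquad\wedge\Box((\mathit{live}\wedge s)\Rightarrow\chi)\wedge\Box((\mathit{live}\wedge\neg s)\Rightarrow\mathit{Code}(\vec r)).
\end{aligned}$$

If $\vec r$ has $\ell$ letters, then $\mathit{Triple}(\chi,\vec r)$ consists of one copy of $\chi$ and $O((\ell+1)^2)$ other symbols.

**Lemma 3.6:** *Suppose that $\vec r$ spells $z$ at a world $w$ of a model $M$.*

*(a) If $\mathit{Code}(\vec r)$ is true at $w$, then $w$ has shape $\mathrm{code}(z)$. The converse holds if $\vec r$ spells $z$ at all worlds reachable from $w$ by the first relation.*

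*(b) Suppose that all worlds of $M$ satisfying $\chi$ have shape $a$. If $\mathit{Triple}(\chi,\vec r)$ is true at $w$, then $w$ has shape $\{\emptyset,a,\mathrm{code}(z)\}$.*

**Proof:** For part (a), use induction on $|z|$. The dead worlds are exactly those of shape $\emptyset$, so $\mathit{Code}()$ says that $w$ has shape $\{\emptyset\}$. Now let $z=bz'$. The formula says that $w$ has a live successor, that it has a dead one iff $b=1$, that the remaining letters spell $z'$ at all successors, and that the live successors satisfy the shorter *Code* formula. Both directions follow from the induction hypothesis.

For part (b), the successors of $w$ are of three kinds: dead, live with $s$ true, and live with $s$ false. All three kinds occur, and their shapes are $\emptyset$, $a$, and $\mathrm{code}(z)$, respectively. ∎

For a nonempty string $z$, let $\mathrm{mark}(z)=\{\emptyset,\mathrm{code}(\epsilon),\mathrm{code}(z)\}$. We call these sets *marks*.

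**Proposition 3.7:** *If every member of $F$ has three elements, then $\{z\neq\epsilon:\mathrm{mark}(z)\notin F\}$ reduces to $\mathrm{Sat}(L_F)$.*

**Proof:** Map $z$ to the conjunction of $\mathit{Triple}(\mathit{Code}(),\vec r)$ and the literals saying that $\vec r$ spells $z$. If this formula is in $\mathrm{Sat}(L_F)$, then by Lemma 3.6 some world of the canonical model has shape $\mathrm{mark}(z)$. So $\mathrm{mark}(z)\notin F$.

Conversely, if $\mathrm{mark}(z)\notin F$, then its membership tree is an $L_F$-frame, since only the root has a three-element shape. Let $\vec r$ spell $z$ everywhere, and make $s$ true only at the child of the root corresponding to $\mathrm{code}(\epsilon)$. The formula is then true at the root. ∎

Proposition 3.7 lets us store any language in a logic, but a single agent can already retrieve it. To prove Theorem 3.1 we must also

- store a much harder language in shapes that no short one-agent formula can force;
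- find short two-agent formulas that do force those shapes; and
- satisfy those formulas whatever the second logic is, even if it is not Kripke complete.

## 4 Proving the Main Results

We first define the logics, and then take up these tasks in order.

### 4.1 The Construction

For $k\ge1$, a *$k$-table* is a function $H:\{0,1\}^k\to\{0,1\}$. For strings $x$ of length at most $k$, define

$$\mathrm{tree}_H(x)=\begin{cases}\mathrm{code}(xH(x))&\text{if }|x|=k,\\ \{\mathrm{tree}_H(x0),\mathrm{tree}_H(x1)\}&\text{if }|x|<k.\end{cases}$$

Here $xH(x)$ is $x$ followed by the bit $H(x)$. A *key of stage $k$* is a set

$$\mathrm{key}(H,z)=\{\emptyset,\ \mathrm{tree}_H(\epsilon),\ \mathrm{code}(z)\},$$

where $H$ is a $k$-table and $|z|\le k+2$.

**Lemma 4.1:**

*(a) The set $\mathrm{key}(H,z)$ determines $k$, $H$, and $z$, and it is not a mark.*

*(b) Keys and marks have exactly three elements. Every set inside a key or a mark has at most two.*

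*(c) If $a$ is a key of stage $k$, then $a$ has rank $2k+3$ and $|\delta_a|=2^{O(k)}$.*

**Proof:** The sets reached from $\mathrm{tree}_H(x)$ in exactly $k-|x|$ membership steps are the sets $\mathrm{code}(yH(y))$, where $y\in\{0,1\}^k$ extends $x$. Hence $\mathrm{tree}_H(\epsilon)$ has two distinct nonempty elements, and is not a code. Its rank is $2k+2$, so it determines $k$, and then $H$. This gives (a) and the first half of (b). The second half of (b) is immediate from the definitions.

For (c), the rank of $\mathrm{code}(z)$ is at most $k+3\le 2k+2$. The recursion defining $\delta_a$ therefore has depth $2k+3$, and each step makes at most six recursive calls. ∎

For a one-agent formula $\psi$, let $G_k(\psi)$ be the set of $k$-tables $H$ such that $\psi\wedge\delta_{\mathrm{key}(H,z)}\in\mathrm{Sat}(\mathrm K)$ for some $z$ with $|z|\le k+2$.

**Lemma 4.2:** *There are $k$-tables $H_k$, for $k\ge1$, such that $H_k$ can be computed in space $2^{O(k)}$ and, whenever $|\psi|<2^k$,*

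$$G_k(\psi)\neq\emptyset\quad\text{implies}\quad G_k(\psi)-\{H_k\}\neq\emptyset .$$

**Proof:** There are $2^{2^k}$ $k$-tables, and fewer formulas of length less than $2^k$. So some table $H$ satisfies $G_k(\psi)\ne\{H\}$ for all those formulas. Let $H_k$ be the lexicographically first such table.

To find it, run through all $H$ and $\psi$. Test whether $G_k(\psi)=\{H\}$ by running through all $H'$ and $z$ and deciding whether $\psi\wedge\delta_{\mathrm{key}(H',z)}\in\mathrm{Sat}(\mathrm K)$. All these objects have size $2^{O(k)}$, and $\mathrm{Sat}(\mathrm K)$ is in PSPACE. ∎

**Definition 4.3:** Given $A,B\subseteq\{0,1\}^*$, let

$$Z_k=\{xb:|x|=k+1,\ b\in\{0,1\},\ b\neq H_{k+1}(x)\}\ \cup\ \{x:|x|=k,\ x\notin A\}.$$

Let $L_{A,B}$ be $L_F$, where $F$ consists of

- the keys $\mathrm{key}(H_k,z)$ with $k\ge1$ and $z\in Z_k$, and
- the marks $\mathrm{mark}(z)$ with $z\neq\epsilon$ and $z\notin B$.

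Intuitively, $H_k$ is a password. A formula that can present it may ask about any entry of the next password $H_{k+1}$, and about membership in $A$ for any string of length $k$. The language $B$ serves only to make the one-agent problem complete for its class. Note that the tables $H_k$ do not depend on $A$ or $B$.

### 4.2 The Proof for One Agent

We first show that forbidden keys of high stage can be removed from a model. The global assumption $\gamma$ in the next lemma is needed only in Section 4.4.

**Lemma 4.4:** *There is a constant $c$, independent of $A$ and $B$, with the following property. Let $\varphi$ and $\gamma$ be one-agent formulas, and put*

$$m(\varphi,\gamma)=\lceil c\log_2(|\varphi|+|\gamma|)\rceil .$$

*Let $M$ be a finite model in which $\gamma$ is true everywhere and $\varphi$ is true somewhere. Suppose that every forbidden shape occurring in $M$ is a key of stage at least $m(\varphi,\gamma)$. Then some finite model on an $L_{A,B}$-frame makes $\gamma$ true everywhere and $\varphi$ true somewhere.*

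**Proof:** Let $n=|\varphi|+|\gamma|$, and let $\Sigma$ be the set of subformulas of $\varphi$ and $\gamma$. Call a world of $M$ *bad* if it has a forbidden shape. Suppose that $w$ is bad and that its shape has stage $k$. Let $\psi_w$ be the conjunction of

- the members of $\Sigma$ that are true at $w$,
- the negations of the other members of $\Sigma$, and
- the formulas $\Box^j\gamma$ for $0\le j\le 2k+3$.

Then $|\psi_w|=O(n^2+kn+k^2)$. Since $2\le n\le 2^{k/c}$, a large enough constant $c$ ensures that $|\psi_w|<2^k$.

The world $w$ shows that $G_k(\psi_w)\ne\emptyset$. By Lemma 4.2, this set contains a table $H\neq H_k$. So there is a finite model $N_w$ with a world $w'$ that satisfies $\psi_w$ and has shape $\mathrm{key}(H,z)$ for some $z$. We may assume that all worlds of $N_w$ are reachable from $w'$. They are then within $2k+3$ steps of $w'$, so they all satisfy $\gamma$. By Lemma 4.1, none of them has a forbidden shape.

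Take the disjoint union of $M$ and all the models $N_w$. Simultaneously for all bad $w$, delete the edges leaving $w$ and give $w$ the successors of $w'$ instead. Call the result $M'$. Truth and shapes in each $N_w$ are unchanged.

Every member of $\Sigma$ has the same truth value in $M'$ as in $M$ at each world of $M$. This follows by induction on the formula. The only case that needs an argument is $\Box\chi$ at a bad world $w$. In $M'$, it holds at $w$ iff it holds at $w'$, and since $w'$ satisfies $\psi_w$, this is so iff it holds at $w$ in $M$. Thus $\gamma$ is true everywhere in $M'$ and $\varphi$ is true somewhere.

It remains to check the shape in $M'$ of a world $v$ of $M$. There are three cases.

1. If $v$ is bad, it now has the shape of $v'$, which is a key that is not forbidden.
2. If $v$ is not bad and no bad world is reachable from it, then the part of the model reachable from $v$ is unchanged. So $v$ has no forbidden shape.
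3. Otherwise, a shortest path from $v$ to a bad world has positive length and survives in $M'$. If $v$ has a shape in $M'$, then a key is inside that shape. By Lemma 4.1(b), the shape is neither a key nor a mark.

So $M'$ is based on an $L_{A,B}$-frame. ∎

**Proposition 4.5:** *The logic $L_{A,B}$ has the finite model property. Moreover, there is a deterministic polynomial-space algorithm, independent of $A$ and $B$, that decides $\mathrm{Sat}(L_{A,B})$ given oracles for $A$ and $B$. On inputs of length $n$, its questions to $A$ have length $O(\log n)$ and its questions to $B$ have length at most $n$.*

**Proof:** Let $\varphi$ have length $n$ and depth $d$, and let $m=m(\varphi,\mathit{true})$. A *$d$-tree* is a finite model whose frame is a tree of depth at most $d$, with edges from parents to children, together with a loop at each node of depth exactly $d$. Any shape in a $d$-tree has rank less than $d$. Call a set *critical* if it is a forbidden mark of rank less than $d$ or a forbidden key of stage less than $m$. We claim that the following are equivalent:

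1. $\varphi\in\mathrm{Sat}(L_{A,B})$;
2. $\varphi$ is true at the root of a $d$-tree in which no node has a critical shape;
3. $\varphi$ is satisfiable on a finite $L_{A,B}$-frame.

Lemma 4.4 shows that (2) implies (3), and (3) clearly implies (1).

To see that (1) implies (2), restrict attention to the letters of $\varphi$. For each world $w$ of the canonical model, define a $j$-tree $U_j(w)$ whose root has the truth assignment of $w$. The model $U_0(w)$ is a single node with a loop. The root of $U_{j+1}(w)$ has one immediate subtree for each isomorphism type of $U_j(v)$, where $v$ ranges over the successors of $w$. Induction on $j$ shows that

- there are only finitely many such isomorphism types, so $U_j(w)$ is finite;
- the root of $U_j(w)$ agrees with $w$ on formulas of depth at most $j$; and
- if the root of $U_j(w)$ has a shape, then $w$ has the same shape.

The last statement is vacuous for $j=0$, since a node with a loop has no shape. No world of the canonical model has a forbidden shape. Thus, if $\varphi$ is true at $w$, then $U_d(w)$ witnesses (2).

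We now test (2). Write hereditarily finite sets with nested braces and without repetitions. A mark of rank less than $d$ takes $O(n)$ symbols, and a key of stage less than $m$ takes $O(m2^m)$. So all critical sets can be written with at most $N=n^{O(1)}$ symbols. The *tag* of a node is its shape, if it has one that can be written with at most $N$ symbols, and is $*$ otherwise.

A nondeterministic machine generates a $d$-tree depth first. For each node on the current branch it stores

- the truth assignment at the node;
- the subformulas of $\varphi$ that are false at some completed child; and
- the set of tags of completed children, replaced permanently by $*$ once some child has tag $*$ or the set needs more than $N$ symbols.

When a node of depth less than $d$ is completed, this information determines its tag and the truth values of all subformulas there. At a node of depth $d$, the tag is $*$ and $\Box\chi$ has the same value as $\chi$. The machine rejects if a completed node has a critical tag. Otherwise it accepts iff $\varphi$ is true at the root.

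To recognize a critical mark, the machine asks $B$ about a string of length at most $n$. To recognize a critical key of stage $k<m$, it computes $H_k$ and $H_{k+1}$, and may ask $A$ about a string of length $k$. By Lemma 4.2 this takes space $2^{O(m)}=n^{O(1)}$. The whole computation uses polynomial space, including the space for the questions. Savitch's theorem turns it into a deterministic one with the same bounds on the questions. ∎

### 4.3 Dealing with a Second Agent

For each $k\ge1$, take a separate list of $k+1$ letters $\vec p^{\,k}=p^k_1,\dots,p^k_{k+1}$. We define a formula $\mathit{Val}_k$ that forces $\vec p^{\,k}$ to spell a string of the form $xH_k(x)$.

Let $\mathit{Val}_1$ be the propositional formula saying that $\vec p^{\,1}$ spells $0H_1(0)$ or $1H_1(1)$. Given $\mathit{Val}_k$, define, for $0\le j<k$ and $\ell\le k+2$,

$$\begin{aligned}
\mathit{Tree}_{k,k}&=\mathit{Code}(\vec p^{\,k})\wedge\mathit{Val}_k,\\
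\mathit{Tree}_{k,j}&=\Diamond p^k_{j+1}\wedge\Diamond\neg p^k_{j+1}\wedge\mathit{Keep}(p^k_1,\dots,p^k_j)\wedge\Box\,\mathit{Tree}_{k,j+1},\\
\mathit{Key}_{k,\ell}&=\mathit{Triple}(\mathit{Tree}_{k,0},\ (p^{k+1}_1,\dots,p^{k+1}_\ell)),\\
\mathit{Val}_{k+1}&=\mathit{Keep}_2(\vec p^{\,k+1})\wedge\Diamond_2\mathit{Key}_{k,k+2}.
\end{aligned}$$

Only the last line introduces the second agent. For a string $x$ of length $k\ge1$, let $\varphi_x$ be the conjunction of $\mathit{Key}_{k,k}$ and the literals saying that $p^{k+1}_1,\dots,p^{k+1}_k$ spell $x$.

The formula $\mathit{Val}_{k+1}$ consists of one copy of $\mathit{Val}_k$ and $O(k^2)$ other symbols. Thus $|\varphi_x|=O(k^3\log(k+1))$. The only table needed to write $\varphi_x$ is the fixed table $H_1$, so $\varphi_x$ can be computed from $x$ in polynomial time.

**Lemma 4.6:** *For every logic $L'$, if $\varphi_x\in\mathrm{Sat}(L_{A,B}\otimes L')$, then $x\in A$.*

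**Proof:** Work in the canonical model of the fusion. The axioms $\neg\delta_a$ are true throughout it, so no world has a forbidden shape. We prove the following two statements by induction on $k$.

(i) If $\mathit{Val}_k$ is true at $w$ and $\vec p^{\,k}$ spells $yb$ there, where $b$ is a bit, then $b=H_k(y)$.

(ii) If $\mathit{Key}_{k,\ell}$ is true at $w$ and $p^{k+1}_1,\dots,p^{k+1}_\ell$ spell $z$ there, then $z\notin Z_k$.

Statement (i) holds for $k=1$ by definition. Assume it for $k$. We claim that if $\mathit{Tree}_{k,j}$ is true at $w$ and $p^k_1,\dots,p^k_j$ spell $y$ there, then $w$ has shape $\mathrm{tree}_{H_k}(y)$. For $j=k$, this follows from (i) and Lemma 3.6(a). For $j<k$, every successor satisfies $\mathit{Tree}_{k,j+1}$, the first $j+1$ letters spell $y0$ or $y1$ at each successor, and both strings occur. So the claim follows by downward induction on $j$.

By the case $j=0$ and Lemma 3.6(b), the world in (ii) has shape $\mathrm{key}(H_k,z)$. This shape is not forbidden, so $z\notin Z_k$. This proves (ii) for $k$.

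Now suppose that $\mathit{Val}_{k+1}$ is true at $w$ and that $\vec p^{\,k+1}$ spells $yb$ there. Some 2-successor of $w$ satisfies $\mathit{Key}_{k,k+2}$, and $\vec p^{\,k+1}$ spells $yb$ there too. By (ii), $yb\notin Z_k$, so $b=H_{k+1}(y)$. This proves (i) for $k+1$.

Finally, apply (ii) at a world satisfying $\varphi_x$. We get $x\notin Z_{|x|}$, that is, $x\in A$. ∎

**Lemma 4.7:** *If $L'$ does not contain $p\Rightarrow\Box p$ and $x\in A$ is nonempty, then $\varphi_x\in\mathrm{Sat}(L_{A,B}\otimes L')$.*

**Proof:** We first build a forest for the first agent, with *links* that record where the second agent is needed. For $z\notin Z_k$ with $|z|\le k+2$, define $P_k(z)$ by induction on $k$.

Its *main tree* is the membership tree of $\mathrm{key}(H_k,z)$. For $|y|\le k$, let $u_y$ be the node of this tree corresponding to $\mathrm{tree}_{H_k}(y)$. Assign truth values in the main tree as follows:

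- the first $|z|$ letters of $\vec p^{\,k+1}$ spell $z$ at every node;
- $s$ is true only at $u_\epsilon$;
- if $|y|<k$, the first $|y|$ letters of $\vec p^{\,k}$ spell $y$ at $u_y$;
- if $|y|=k$, then $\vec p^{\,k}$ spells $yH_k(y)$ at $u_y$ and at all its descendants;
- all values not yet specified are false.

If $k\ge2$, then for each $y$ of length $k$ add a fresh copy of $P_{k-1}(yH_k(y))$, and link $u_y$ to the root of its main tree. This copy is defined because $yH_k(y)\notin Z_{k-1}$.

Let $P=P_{|x|}(x)$, which is defined because $x\in A$. Each node of $P$ belongs to at most one link. The roots have keys that are not forbidden as their shapes, and all other shapes have at most two elements. So no node has a forbidden shape.

Let $N$ be the canonical model of $L'$. Let $X$ be the set of its worlds that satisfy $p\wedge\Diamond\neg p$, and let $Y$ be the complement of $X$. By assumption, $X$ is nonempty. Every world of $X$ has a successor in $Y$, so $Y$ is nonempty as well.

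We build a two-agent model $M$ by replacing each node $u$ of $P$ with a nonempty set $W_u$ of worlds.

- For each link from $u$ to $v$, take a fresh copy of $N$. Let $W_u$ be its copy of $X$, and $W_v$ its copy of $Y$.
- For each node $u$ that is in no link, let $W_u$ be a whole fresh copy of $N$.

The second relation of $M$ is the disjoint union of the relations in these copies. The first relation is the union of the sets $W_u\times W_v$, where $v$ is a child of $u$. Every world of $W_u$ gets the truth assignment of $u$.

We claim that every member of $L_{A,B}\otimes L'$ is true throughout $M$. The formulas all of whose substitution instances are true throughout $M$ form a logic. So it suffices to consider the axioms $\neg\delta_a$ and the substitution instances of members of $L'$.

The worlds in $W_u$ have the same shape as $u$, by induction on the height of $u$. So the axioms $\neg\delta_a$ hold. For $L'$, fix one copy of $N$. Each letter, and each formula $\Box_1\psi$, has a constant truth value on each set $W_u$. Its truth set within the copy is therefore $\emptyset$, $X$, $Y$, or $X\cup Y$. Each of these is definable in the original model $N$. By induction on formulas, the truth set within the copy of any two-agent formula is definable in $N$ by a one-agent formula. Hence a two-agent instance of a member of $L'$ has the same truth set in the copy as some one-agent instance has in $N$. That instance is in $L'$, and so is true throughout $N$. This proves the claim.

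It remains to show that $\varphi_x$ is true somewhere in $M$. We show by induction on $k$ that, in the main tree of each copy of a forest $P_k(z)$, the formula $\mathit{Key}_{k,|z|}$ holds at all worlds that replace the root.

First, $\mathit{Val}_k$ holds throughout $W_{u_y}$ when $|y|=k$. For $k=1$ this is immediate. For $k\ge2$, let $v$ be the root linked to $u_y$. The letters $\vec p^{\,k}$ spell $yH_k(y)$ on both $W_{u_y}$ and $W_v$, so $\mathit{Keep}_2(\vec p^{\,k})$ holds. Every world of $W_{u_y}$ has a 2-successor in $W_v$, where $\mathit{Key}_{k-1,k+1}$ holds by the induction hypothesis.

By Lemma 3.6(a), $\mathit{Tree}_{k,k}$ now holds throughout $W_{u_y}$ when $|y|=k$. The children of a node $u_y$ with $|y|<k$ are $u_{y0}$ and $u_{y1}$. So downward induction shows that $\mathit{Tree}_{k,|y|}$ holds throughout $W_{u_y}$ for all $y$.

The root has three children. One is dead. One is $u_\epsilon$, which is live and whose worlds satisfy $s$ and $\mathit{Tree}_{k,0}$. The third has shape $\mathrm{code}(z)$, and its worlds satisfy $\neg s$ and, by Lemma 3.6(a), the required *Code* formula. The letters spelling $z$ are constant on the main tree. These facts give all the conjuncts of $\mathit{Key}_{k,|z|}$.

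Taking $k=|x|$ and $z=x$ shows that $\varphi_x$ is true somewhere in $M$. ∎

**Proof of Theorem 3.1:** Let $\mathcal C$ have resource bound $\exp_j(n^{O(1)})$. Choose a $\mathcal C$-complete language $B$, and a $\mathcal C^+$-complete language $A$ with resource bound $\exp_{j+1}(O(n))$. We may assume that neither contains the empty string. Let $L=L_{A,B}$. We have seen that $L$ is axiomatized by formulas without letters, is contained in KD, and has the finite model property.

For part (a), hardness follows from Proposition 3.7. For membership, use the algorithm of Proposition 4.5, which runs in polynomial space and hence in exponential time. A question to $B$ costs $\exp_j(n^{O(1)})$. A question to $A$ costs

$$\exp_{j+1}(O(\log n))=\exp_j(n^{O(1)}).$$

This settles the deterministic classes.

For a nondeterministic class, guess sets $A'\subseteq A$ and $B'\subseteq B$ of strings within the two length bounds, together with an accepting computation for each of their members. Then run the algorithm with oracles $A'$ and $B'$. Since $L_{A',B'}\supseteq L$, acceptance implies that the input is in $\mathrm{Sat}(L)$. If we guess all the members of $A$ and $B$ within the bounds, the algorithm gives the correct answer.

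For part (b), Lemmas 4.6 and 4.7 show that $x\mapsto\varphi_x$ reduces $A$ to $\mathrm{Sat}(L\otimes L')$. (Map the empty string to *false*.)

Part (c) follows from part (b) and Proposition 3.4. None of the listed logics contains $p\Rightarrow\Box p$, since all are contained in S5. ∎

### 4.4 Dealing with Global Assumptions

**Proof of Theorem 3.2:** Let $A$ be 2EXPTIME-complete and decidable in time $\exp_2(O(n))$. Let $B=\{0,1\}^*$, so that no mark is forbidden, and let $L=L_{A,B}$. For any logic, $\varphi$ is in Sat iff $(\mathit{true},\varphi)$ is in GSat. So the lower bounds for the two fusions follow from Lemmas 4.6 and 4.7.

For the upper bound on $\mathrm{GSat}(L)$, suppose that we are given $(\gamma,\varphi)$. Let $\alpha$ be the conjunction of the formulas $\neg\delta_a$, where $a$ is a forbidden key of stage less than $m(\varphi,\gamma)$. By Lemmas 4.1 and 4.2 and the choice of $A$, the formula $\alpha$ has polynomial length and can be computed in exponential time. We claim that

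$$(\gamma,\varphi)\in\mathrm{GSat}(L)\quad\text{iff}\quad(\gamma\wedge\alpha,\varphi)\in\mathrm{GSat}(\mathrm K).$$

The implication from left to right holds because $\alpha\in L$ and $\mathrm K\subseteq L$. For the converse, take a finite model that makes $\gamma\wedge\alpha$ true everywhere and $\varphi$ true somewhere, and apply Lemma 4.4. In the resulting model, everything derivable from $L\cup\{\gamma\}$ is true everywhere, so $\neg\varphi$ is not derivable. Thus $\mathrm{GSat}(L)$ is in EXPTIME.

For hardness, let $e$ be a new letter, and obtain $\psi^e$ from $\psi$ by recursively replacing each $\Box\chi$ with $\Box(e\Rightarrow\chi)$. Then

$$(\gamma,\varphi)\in\mathrm{GSat}(\mathrm K)\quad\text{iff}\quad(e\Rightarrow\gamma^e,\ e\wedge\varphi^e)\in\mathrm{GSat}(L).$$

Given a model for the pair on the left, make $e$ true at all its worlds. Then add a world at which $e$ is false and which is a successor of every world, including itself. The result is a model for the pair on the right, based on a KD-frame and hence on an $L$-frame. Conversely, $\mathrm{GSat}(L)\subseteq\mathrm{GSat}(\mathrm K)$, and restricting a model for the pair on the right to the worlds satisfying $e$ gives a model for the pair on the left. ∎

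### 4.5 The Length of the Oracle Questions

So far we have measured time and space. The construction also shows that the algorithm of Proposition 3.4 cannot be replaced by one that asks short questions, however much computation we allow between questions.

**Theorem 4.8:** *There is a logic $L$ with the finite model property such that no algorithm with an oracle for $\mathrm{Sat}(L)$ decides $\mathrm{Sat}(L\otimes\mathrm{S5})$ while asking only questions of length at most $2^{n^{1/5}}$ on inputs of length $n$.*

**Proof:** Let $A$ be undecidable, let $B=\{0,1\}^*$, and let $L=L_{A,B}$. Suppose that there were such an algorithm. By Lemmas 4.6 and 4.7, we could decide whether a string $x$ of length $k$ is in $A$ by running it on $\varphi_x$. Since $|\varphi_x|=O(k^4)$, its questions have length $2^{O(k^{4/5})}$. By Proposition 4.5, each of them can be answered using only questions to $A$ of length $O(k^{4/5})$. For all large $k$, these strings are shorter than $x$. So $A$ could be decided by recursion on length, starting from a finite table. This is a contradiction. ∎

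By Proposition 3.4, questions of length $2^{O(n)}$ do suffice for this logic.

## 5 Conclusions

We have shown that the worst-case cost of fusion is exactly one exponential, at PSPACE and at every standard class above it. Among consistent second logics, the only ones that never cause an increase are those containing $p\Rightarrow\Box p$. The increase comes from the way sets are described: a short two-agent formula can single out a table that every one-agent formula needs exponential length to single out.

Two questions remain.

- Our logics have infinitely many axioms, chosen by diagonalization, and the coding uses worlds without successors. We do not know whether the same jump can occur when both components are finitely axiomatizable, or when both extend S4.

- The proof of Proposition 3.4 also shows that Kripke complete components with satisfiability in NP have a fusion with satisfiability in NEXPTIME. Our construction does not show that this bound is attained, since it uses polynomial space both to search trees and to choose the tables.

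## References

[BLSW02] F. Baader, C. Lutz, H. Sturm, and F. Wolter. Fusions of description logics and abstract description systems. *Journal of Artificial Intelligence Research* 16, 2002.

[BRV01] P. Blackburn, M. de Rijke, and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

[FL79] M. J. Fischer and R. E. Ladner. Propositional dynamic logic of regular programs. *Journal of Computer and System Sciences* 18, 1979.

[FS96] K. Fine and G. Schurz. Transfer theorems for multimodal logics. In *Logic and Reality: Essays on the Legacy of Arthur Prior*. Oxford University Press, 1996.

[GKWZ03] D. M. Gabbay, A. Kurucz, F. Wolter, and M. Zakharyaschev. *Many-Dimensional Modal Logics: Theory and Applications*. Elsevier, 2003.

[Har83] J. Hartmanis. Generalized Kolmogorov complexity and the structure of feasible computations. In *Proc. 24th IEEE Symposium on Foundations of Computer Science*, 1983.

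[Hem94] E. Hemaspaandra. Complexity transfer for modal logic. In *Proc. 9th IEEE Symposium on Logic in Computer Science*, 1994.

[HM92] J. Y. Halpern and Y. Moses. A guide to completeness and complexity for modal logics of knowledge and belief. *Artificial Intelligence* 54, 1992.

[HS99] J. Y. Halpern and R. A. Shore. Reasoning about common knowledge with infinitely many agents. arXiv preprint, September 1999.

[Kan82] R. Kannan. Circuit-size lower bounds and non-reducibility to sparse sets. *Information and Control* 55, 1982.

[KSW26] R. Kontchakov, D. Shkatov, and F. Wolter. Fusions of one-variable first-order modal logics. arXiv:2603.04512, 2026.

[Kur07] A. Kurucz. Combining modal logics. In *Handbook of Modal Logic*. Elsevier, 2007.

[KW91] M. Kracht and F. Wolter. Properties of independently axiomatizable bimodal logics. *Journal of Symbolic Logic* 56, 1991.

[Lad77] R. E. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM Journal on Computing* 6, 1977.

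[Pra79] V. R. Pratt. Models of program logics. In *Proc. 20th IEEE Symposium on Foundations of Computer Science*, 1979.

[Spa93] E. Spaan. *Complexity of Modal Logics*. PhD thesis, University of Amsterdam, 1993.

[Wol98] F. Wolter. Fusions of modal logics revisited. In *Advances in Modal Logic*, Volume 1. CSLI Publications, 1998.
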